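\documentclass[a4paper,twoside,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cD}{\mathcal D}
\newcommand{\PT}{\mathbf T}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rM}{M}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exABC}{Example}
\renewcommand{\theexABC}{\Alph{exABC}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

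\title[Quaternionic $1$-vertex cube complexes via normal forms]
{Quaternionic $1$-vertex cube complexes via normal forms,\\ and the doubling construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- We give a short proof of the theorem of
Rungtanapirom, Stix and Vdovina on quaternionic lattices that act simply
transitively on the vertices of a product of any number of trees. One bijection
between sorted words and vertices yields transitivity, freeness and the
presentation together. Over $\bF_q(t)$ its hypotheses amount to multiplying two
linear twisted polynomials. Over $\bQ$ they follow from Minkowski's convex body
theorem.

A calculation with the same words shows that the doubles of these lattices are
not residually finite.
\end{quotation}

\setcounter{tocdepth}{1}
{\scriptsize\tableofcontents}

\section{Introduction}

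A group acting simply transitively on the vertices of a product of locally
finite trees is encoded by the edges and squares at one vertex. The work of Wise
\cite{wise} and of Burger and Mozes \cite{BM} shows how varied such groups are,
even for two trees. Quaternion algebras supply arithmetic examples. For one tree
these underlie the Ramanujan graphs of \cite{LPS,morgenstern}. For two trees
they were studied in \cite{mozes,BM,rattaggi} over $\bQ$ and in \cite{SV} over
$\bF_q(t)$.

Rungtanapirom, Stix and Vdovina \cite{RSV} treat any number of trees. Their main
theorem provides, over $\bF_q(t)$ and over $\bQ$, explicit quaternions that
generate an irreducible $S$-arithmetic lattice, simply transitive on vertices
and defined by relations of length two and four. The lattice is torsion-free,
except in characteristic $2$, where its type preserving subgroup is.

\smallskip

In this note we reprove that theorem in full, see Theorem~\ref{thm:function} for
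$\bF_q(t)$ and Theorem~\ref{thm:rational} for $\bQ$. These contain Corollary~2.23
and Theorems~2.27, 2.30, 3.12 and~3.15 of \cite{RSV}. The idea is to begin with
the relations. They allow us to sort any word in the generators as
$w_1\cdots w_d$, where $w_i$ is a reduced word in the generators belonging to
the $i$th tree. The image of the base vertex in the first tree determines $w_1$,
its image in the second tree then determines $w_2$, and so on. Sorted words
therefore correspond bijectively to vertices. This leaves no room for a second
orbit, a vertex stabiliser, or a further relation.

\begin{exABC}
Let $\bF_9=\bF_3(\iota)$ with $\iota^2=-1$, and let $F\iota=-\iota F$. Modulo the
centre, the twisted polynomials $a=1+F$, $b=1+\iota F$, $x=1+(1+\iota)F$ and
$y=1+(1-\iota)F$ generate the group
\[
\big\langle a,b,x,y \ \big|\ axbx,\ ayb^{-1}y,\ ay^{-1}ax^{-1},\ bybx^{-1}\big\rangle .
\]
It acts on a product of two $4$-regular trees. The vertices correspond to the
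products of a reduced word in $a,b$ with a reduced word in $x,y$.
\end{exABC}

The earlier proofs known to us study the action first. In \cite{RSV} the
covolume is computed by Prasad's formula, the vertex stabiliser is determined,
and a filtration at a ramified place separates the stabiliser from the lattice.
The presentation is then obtained from the topology of the product of trees.
Over $\bQ$, factorisation in the Hurwitz order enters as well. Mendel and Yu
\cite{MY} work over number fields with orders of class number one and complements
in finite quotients. For $q=2$, Gay and Jeronimo \cite[\S9.1]{GJ} obtain
transitivity from the skew division algorithm and then pass to a congruence
kernel. The shortest argument we know is that of Ji, Xie and Yang
\cite[Lemma~3.2]{JXY} for the primes $5,13,17$. It counts the generators, proves
transitivity by connectedness, and proves freeness by a separate divisibility
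argument. It does not give the presentation.

Our proof replaces the three steps of transitivity, freeness and presentation by
the single Proposition~\ref{prop:normalform}. It uses no volume formula, class
number, division algorithm, unique factorisation, four square count or covering
theory. The vertex stabiliser in the full $S$-arithmetic group is needed only at
the end, to compute the index.

Several ingredients are borrowed. The generators, the formula for the square
relations, and the matching of generators with neighbours of the base vertex come
from \cite{RSV}; this matching is independent of the volume computation there.
The divisibility test of Lemma~\ref{lem:local}(2) is also used in \cite{JXY}.
For two trees the normal form is well known as a \emph{consequence} of simple
transitivity, see \cite[Lemma~3.2]{KR}, and our point is to reverse this
implication. Generating sets that commute setwise, as in (F3) below, appear in
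\cite{HLMRZ}, where the quaternionic examples rest on theorems of Jacobi and
Dickson.

\smallskip

In Section~\ref{sec:double} we also prove directly that the doubles of these
lattices are not residually finite. In \cite[Theorem~5.13]{RSV} this is reduced
to dimension two and then quoted from \cite{caprace}, where it depends on a
theorem of Caprace and Monod. We do not treat the Ramanujan property of congruence
quotients, which \cite{RSV} deduces from Drinfeld's theorem. Statement numbers in
\cite{RSV} refer to the arXiv version of August 2018.

\section{Words and products of trees}\label{sec:words}

\subsection{The normal form}
Let a group $G$ act on locally finite trees $T_1,\dots,T_d$ with base vertices
$\star_1,\dots,\star_d$, where $d\ge1$ and each tree has an edge. Then $G$ acts on
the cube complex $\PT=T_1\times\dots\times T_d$, whose cells are products of
vertices and edges. We write $\PT_0$ for its vertex set and
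$\star=(\star_1,\dots,\star_d)$.

\begin{defi}
Subsets $P_1,\dots,P_d\subseteq G$ form a \textbf{frame} if the following holds.
\begin{enumerate}
\item[(F1)] The set $P_i$ is closed under inversion and fixes $\star_j$ for all $j\ne i$.
\item[(F2)] The map $a\mapsto a\star_i$ is a bijection from $P_i$ to the set of
neighbours of $\star_i$.
\item[(F3)] For $i\ne j$, $a\in P_i$ and $b\in P_j$ there are $a'\in P_i$ and
$b'\in P_j$ with $ab=b'a'$.
\end{enumerate}
In (F3) we have $b'\star_j=ab\star_j$, so $b'$ and $a'$ are unique. We call
$ab=b'a'$ a \textbf{square relation}. A word $a_1\cdots a_n$ in $P_i$ is
\textbf{reduced} if $a_{k+1}\ne a_k^{-1}$ for all $k$. Its \textbf{path} is
$\star_i,\ a_1\star_i,\ a_1a_2\star_i,\ \dots,\ a_1\cdots a_n\star_i$.
\end{defi}

\begin{prop}\label{prop:normalform}
Let $\Gamma\subseteq G$ be generated by a frame $P_1,\dots,P_d$.
\begin{enumerate}
\item Each element of $\Gamma$ is uniquely a product $w_1\cdots w_d$ with $w_i$ a
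reduced word in $P_i$.
\item The group $\Gamma$ acts simply transitively on $\PT_0$.
\item The generators $\bigcup_iP_i$, the relations $a\cdot a^{-1}=1$ and the square
relations form a presentation of $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
By (F2), each path in $T_i$ starting at $\star_i$ is the path of exactly one word
in $P_i$. It backtracks if and only if $a_{k+1}\star_i=a_k^{-1}\star_i$ for some
$k$, that is, if and only if the word is not reduced. As $T_i$ is a tree,
$w\mapsto w\star_i$ is a bijection from the set $W_i$ of reduced words to the
vertices of $T_i$.

Let $\tilde\Gamma$ be the group defined by the presentation in (3), and consider
\[
W_1\times\dots\times W_d\longrightarrow\tilde\Gamma\longrightarrow\Gamma
\longrightarrow\PT_0 ,
\]
where the first map is multiplication and the last is $g\mapsto g\star$. The first
map is onto: sort the letters of a word by the square relations, then cancel
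adjacent inverses. The second map is onto by definition. By (F1), the composite
sends $(w_1,\dots,w_d)$ to the vertex $(x_1,\dots,x_d)$ if and only if
\[
w_i\star_i=(w_1\cdots w_{i-1})^{-1}x_i\qquad\text{for } i=1,\dots,d.
\]
These equations can be solved one after the other, each in exactly one way. So the
composite is bijective, and hence so are all three maps.
\end{proof}

Call $g\in\Gamma$ \textbf{elliptic} if it has finite order or stabilises a cell of $\PT$.

\begin{cor}\label{cor:elliptic}
Let $\Gamma$ be generated by a frame.
\begin{enumerate}
\item If $g\in\Gamma$ is elliptic, then $g^2=1$.
\item The subgroup $\Gamma^+=\langle aa'\ ;\ a,a'\in P_i,\ 1\le i\le d\rangle$ is
normal with quotient $\{\pm1\}^d$. Its only elliptic element is $1$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) An automorphism of finite order of a tree stabilises the centre of the finite
subtree spanned by an orbit. So an elliptic $g$ stabilises a vertex or an edge in
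every $T_i$. Then $g^2$ fixes a vertex of $\PT$ and is trivial.

(2) The elements of $P_i$ exchange the two classes of the bipartition of $T_i$ and
preserve those of the other trees. This defines a surjection $\Gamma\to\{\pm1\}^d$.
Its kernel consists of the $w_1\cdots w_d$ with all $w_i$ of even length, and thus
equals $\Gamma^+$. An elliptic element of the kernel cannot invert an edge of any
$T_i$, so it fixes a vertex of $\PT$.
\end{proof}

\subsection{Quaternions acting on trees}\label{sec:local}
Let $\fo$ be $\bF_q[t]$ or $\bZ$, with field of fractions $K$. Let $R$ be an
$\fo$-order in a quaternion division algebra $D$ over $K$, with
$\Nrd(x)=x\bar x$ and $\Trd(x)=x+\bar x$. We write $[x]$ for the class of $x$ in
$G=D^\times/K^\times$. Note that $[x]^{-1}=[\bar x]$.

Let $\varpi\in\fo$ be a prime for which we are given an isomorphism
$R\otimes\fo_\varpi\simeq\rM_2(\fo_\varpi)$ over the completion. It turns $\Nrd$
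into the determinant and embeds $G$ in $\PGL_2(K_\varpi)$. We recall the
Bruhat--Tits tree $T_\varpi$ from \cite[II.1]{serre}. Its vertices are the
homothety classes of lattices in $K_\varpi^2$, and $\PGL_2(K_\varpi)$ acts on it
faithfully with compact open vertex stabilisers. The base vertex $\star_\varpi$ is
the class of $E=\fo_\varpi^2$. Its neighbours correspond bijectively to the
sublattices of $E$ of colength one, that is, to the lines in $E/\varpi E$.

\begin{lem}\label{lem:local}
Let $x,y\in R$ be non-zero.
\begin{enumerate}
\item If $x\notin\varpi R$, then $x$ fixes $\star_\varpi$ if and only if
$\varpi\nmid\Nrd(x)$.
\item If $\Nrd(x)$ and $\Nrd(y)$ have valuation $1$ at $\varpi$, then $x\star_\varpi$
and $y\star_\varpi$ are neighbours of $\star_\varpi$. They coincide if and only if
$\bar xy\in\varpi R$.
\item If $[x]^2=1$ and $\Trd(x)\ne0$, then $[x]=1$.
\end{enumerate}
\end{lem}

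\begin{proof}
The colength of $xE$ in $E$ is the valuation of $\Nrd(x)$, and
$R\cap\varpi\rM_2(\fo_\varpi)=\varpi R$. In (1) we have $xE\not\subseteq\varpi E$,
so $xE$ is homothetic to $E$ only if $xE=E$. In (2) both $xE$ and $yE$ have colength
one. They coincide if and only if $x^{-1}y=\bar xy/\Nrd(x)$ lies in
$\rM_2(\fo_\varpi)$. Assertion (3) follows from $\Trd(x)\,x=x^2+\Nrd(x)\in K$.
\end{proof}

\begin{lem}\label{lem:lattice}
Let $\Gamma\subseteq G$ be generated by a frame for $T_{\varpi_1},\dots,T_{\varpi_d}$.
Then $\Gamma$ is a cocompact lattice in $\prod_i\PGL_2(K_{\varpi_i})$. It is
irreducible: its projection to any non-empty proper subproduct is injective and
has non-discrete image.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:normalform}, $\Gamma$ is a set of coset representatives for
the compact open stabiliser of $\star$. It embeds in each factor because $G$ does.
A projection that omits the $j$th factor maps the infinite group $\langle P_j\rangle$
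into a compact group, by (F1).
\end{proof}

\section{Quaternions over \texorpdfstring{$\bF_q(t)$}{Fq(t)}}\label{sec:function}

\subsection{The twisted polynomial ring}
Let $q$ be any prime power. For $\alpha\in\bF_{q^2}$ put $\bar\alpha=\alpha^q$ and
$N(\alpha)=\alpha\bar\alpha$. Let $R=\bF_{q^2}\{F\}$ be the ring of polynomials in $F$
with $F\alpha=\bar\alpha F$. It is a domain with centre $\fo=\bF_q[t]$, where $t=F^2$.
Its elements are uniquely of the form $u+vF$ with $u,v\in\bF_{q^2}[t]$, and
$\overline{u+vF}=\bar u-vF$. The algebra $D=R\otimes_\fo K$ and its order $R$ are those
of \cite[\S2]{RSV}.

For $\tau\in\bF_q^\times$ put $\varpi_\tau=1-t/\tau$. To split $R$ at this prime, let
$E=\bF_{q^2}[[t-\tau]]$, a free module of rank $2$ over $\fo_\tau=\bF_q[[t-\tau]]$.
The norm of an unramified extension is surjective on units, so $t=\gamma\bar\gamma$
for some $\gamma\in E^\times$. Let $\bF_{q^2}$ act on $E$ by multiplication and $F$ by
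$z\mapsto\gamma\bar z$. Modulo $t-\tau$ we obtain the $q^4$ distinct maps
$z\mapsto\alpha z+\beta\gamma(\tau)z^q$ of $\bF_{q^2}$, hence all $\bF_q$-linear ones.
Thus $R\otimes\fo_\tau\simeq\End_{\fo_\tau}(E)$, and Section~\ref{sec:local} provides a
$(q+1)$-regular tree $T_\tau$ with base vertex $\star_\tau$.

\begin{nota}
Let $S_0\subseteq\bF_q^\times$ be non-empty, $B=\{0,\infty\}$ and $S=S_0\cup B$. We set
$\PT_{S_0}=\prod_{\tau\in S_0}T_\tau$. The $S$-arithmetic group $\Lambda_S$ is the image
in $G$ of the units of $R[t^{-1},\varpi_\tau^{-1}\,;\,\tau\in S_0]$, and $\Lambda_B$ is
the image of $R[t^{-1}]^\times$.
\end{nota}

\subsection{The generators}
The norm $N\colon\bF_{q^2}^\times\to\bF_q^\times$ is onto, so $q+1$ values of $\alpha$
occur in
\[
PA_\tau=\big\{[1+\alpha F]\ ;\ N(\alpha)=\tau^{-1}\big\}.
\]

\begin{prop}\label{prop:framefunction}
The sets $PA_\tau$, $\tau\in S_0$, form a frame. Its square relations are
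\begin{equation}\label{eq:square}
[1+\alpha F]\,[1+\beta F]=[1+\beta'F]\,[1+\alpha'F],\qquad
\beta'=\bar\beta\,\frac{\alpha+\beta}{\bar\alpha+\bar\beta},\quad
\alpha'=\bar\alpha\,\frac{\alpha+\beta}{\bar\alpha+\bar\beta},
\end{equation}
for $N(\alpha)^{-1}\ne N(\beta)^{-1}$ in $S_0$.
\end{prop}

\begin{proof}
All three axioms are read off from
\begin{equation}\label{eq:product}
(1+\alpha F)(1+\beta F)=(1+\alpha\bar\beta\,t)+(\alpha+\beta)F .
\end{equation}

(F1) For $N(\alpha)=\tau^{-1}$ we get $\Nrd(1+\alpha F)=(1+\alpha F)(1-\alpha F)=\varpi_\tau$.
So $[1+\alpha F]$ has inverse $[1-\alpha F]\in PA_\tau$, and it fixes the other base
vertices by Lemma~\ref{lem:local}(1).

(F2) The coefficient of $F$ in $(1-\alpha F)(1+\beta F)$ is the constant $\beta-\alpha$.
It is divisible by $\varpi_\tau$ only if $\alpha=\beta$. By Lemma~\ref{lem:local}(2), the
$q+1$ values of $\alpha$ give $q+1$ distinct neighbours of $\star_\tau$, hence all of them.

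(F3) If $N(\alpha)\ne N(\beta)$, then $\alpha+\beta\neq0$, and the fraction in
\eqref{eq:square} has norm $1$. Therefore $N(\alpha')=N(\alpha)$, $N(\beta')=N(\beta)$ and
$\beta'\,\overline{\alpha'}=\alpha\bar\beta$. Also $\alpha'+\beta'=\alpha+\beta$. Now
\eqref{eq:square} follows from \eqref{eq:product}.
\end{proof}

In the notation of \cite{RSV} we have $\beta'=\zeta_\alpha(\beta)\beta$ and
$\alpha'=\zeta_\beta(\alpha)\alpha$.

\subsection{Presentation of \texorpdfstring{$\Gamma_S$}{the lattice}}

\begin{thm}\label{thm:function}
Let $\Gamma_S=\langle PA_\tau\ ;\ \tau\in S_0\rangle$.
\begin{enumerate}
\item The group $\Gamma_S$ is an irreducible cocompact lattice in
$\prod_{\tau\in S_0}\PGL_2(K_\tau)$, simply transitive on the vertices of $\PT_{S_0}$.
\item It is presented by the generators $\bigcup_{\tau\in S_0}PA_\tau$, the relations
$[1+\alpha F]\,[1-\alpha F]=1$, and the relations \eqref{eq:square}.
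\item If $q$ is odd, then $\Gamma_S$ is torsion-free and no element $\neq1$ stabilises a cell.
\item For every $q$, the subgroup $\Gamma_S^+$ has the two properties in \textup{(3)} and is
normal with quotient $\{\pm1\}^{S_0}$.
\item We have $\Lambda_S=\Gamma_S\rtimes\Lambda_B$, and $\Lambda_B$ is dihedral of order
$2(q+1)$. In particular $\Gamma_S$ is $S$-arithmetic.
\end{enumerate}
\end{thm}

\begin{proof}
As the generators form a frame, (1), (2) and (4) are Proposition~\ref{prop:normalform},
Lemma~\ref{lem:lattice} and Corollary~\ref{cor:elliptic}(2).

(3) An element of $\Gamma_S$ is represented by a polynomial $x=u+vF$ with constant term
$1$. So $\Trd(x)=u+\bar u$ has constant term $2\ne0$. If $[x]$ is elliptic, then $[x]=1$ by
Corollary~\ref{cor:elliptic}(1) and Lemma~\ref{lem:local}(3).

(5) Clearly $\Lambda_B$ fixes $\star$. Conversely, let $g\in\Lambda_S$ fix $\star$. Write
$g=[x]$, where $x\in R$ is an $S$-unit not divisible by any $\varpi_\tau$ with $\tau\in S_0$.
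Lemma~\ref{lem:local}(1) shows that $x\bar x$ is a monomial in $t=F^2$. Highest and lowest
degrees in $F$ are additive in products, so $x$ is a monomial $\lambda F^n$ (compare
\cite[\S9.1]{GJ}). Hence the stabiliser of $\star$ is the dihedral group
\[
\Lambda_B=(\bF_{q^2}^\times/\bF_q^\times)\rtimes\langle[F]\rangle ,
\]
and by (1) it is a complement to $\Gamma_S$. It normalises each $PA_\tau$, since conjugation
by $\lambda$ and by $F$ replaces $\alpha$ by $\alpha\lambda/\bar\lambda$ and by $\bar\alpha$
respectively.
\end{proof}

\section{Quaternions over \texorpdfstring{$\bQ$}{Q}}\label{sec:rational}

\subsection{The Lipschitz order}
Now let $R=\bZ\oplus\bZ i\oplus\bZ j\oplus\bZ k$, with $i^2=j^2=-1$ and $k=ij=-ji$. For an
odd prime $p$, the equation $r^2+s^2=-1$ is soluble modulo $p$ and hence in $\bZ_p$. Then
\[
i\mapsto\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
j\mapsto\begin{pmatrix}r&s\\s&-r\end{pmatrix}
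\]
defines a map $R\otimes\bZ_p\to\rM_2(\bZ_p)$. It is an isomorphism, because the trace form has
the invertible Gram matrix $\operatorname{diag}(2,-2,-2,-2)$ on the images of $1,i,j,k$. We
obtain the tree $T_p$ with base vertex $\star_p$.

\begin{nota}
Let $S_0$ be a non-empty finite set of odd primes, $S=S_0\cup\{2,\infty\}$ and
$\PT_{S_0}=\prod_{p\in S_0}T_p$. Let $\Lambda_S$ be the image in $G$ of the units of
$R[2^{-1},p^{-1}\,;\,p\in S_0]$. Since $2$ is inverted, the Hurwitz order gives the same group.
\end{nota}

\subsection{The generators}
Fix $\theta\in\{1+j+k,\ i+j+k\}$ and set
\[
M=\{x\in R\ ;\ x\equiv1\text{ or }x\equiv\theta\bmod 2R\},\qquad
P_p=\{[x]\ ;\ x\in M,\ \Nrd(x)=p\}.
\]
Modulo $2R$ we have $\theta^2\equiv1$ and $\bar x\equiv x$. So $M$ is closed under
multiplication and under $x\mapsto\bar x$. If $x\in R$ and $nx\in M$ for an odd $n$, then
$x\in M$. The only elements of norm $1$ in $M$ are $\pm1$.

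\begin{rmk}
For $\theta=i+j+k$ the set $M$ consists of the elements congruent to $1$ modulo twice the
Hurwitz order, and $P_p$ is the set $PA_p$ of \cite[\S3]{RSV}. Since
$(i+j+k)i\equiv1+j+k$, the choice $\theta=1+j+k$ gives the set called $PA_p'$ there.
\end{rmk}

We use Minkowski's theorem in the following form \cite[Chapter~III]{cassels}: an open ball
about $0$ in $\bR^4$ of volume greater than $16n$ contains a non-zero point of every subgroup
of index $n$ in $\bZ^4$. It is applied as in the classical geometric proof of the four square
theorem.

\begin{prop}\label{prop:framerational}
The sets $P_p$, $p\in S_0$, form a frame.
\end{prop}

\begin{proof}
(F1) follows from $[x]^{-1}=[\bar x]$ and Lemma~\ref{lem:local}(1).

(F2) Let $x,y\in M$ have norm $p$. By Lemma~\ref{lem:local}(2) they send $\star_p$ to
neighbours. If these coincide, then $\bar xy/p$ is an element of $M$ of norm $1$, so $y=\pm x$.

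Conversely, take a neighbour, given by a sublattice $E'$ of index $p$ in $E=\bZ_p^2$. The set
$I=\{x\in R\ ;\ xE\subseteq E'\}$ is the preimage of the matrices in $R/pR\simeq\rM_2(\bF_p)$
with image in a given line. So $I$ has index $p^2$ in $R$, and $p\mid\Nrd(x)$ for $x\in I$. The
ball $\Nrd(x)<2p$ has volume $2\pi^2p^2>16p^2$. Hence some $x\in I$ has norm $p$, and then
$xE=E'$. As $p$ is odd, one coordinate of $x$ differs in parity from the other three. Right
multiplication by $1,i,j,k$ moves this coordinate to each of the four positions and does not
change $xE$. One of $x,xi,xj,xk$ therefore lies in $M$.

(F3) Let $x,y\in M$ have norms $p\ne\ell$ in $S_0$. Then $xy\star_\ell$ is a neighbour of
$\star_\ell$, so it equals $y'\star_\ell$ for some $y'\in M$ of norm $\ell$. By
Lemma~\ref{lem:local}(2), the element $x'=\overline{y'}\,xy/\ell$ lies in $R$, hence in $M$. It
has norm $p$, and $xy=y'x'$.
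\end{proof}

\subsection{A torsion-free lattice}

\begin{thm}\label{thm:rational}
Let $\Gamma=\langle P_p\ ;\ p\in S_0\rangle$.
\begin{enumerate}
\item Each element of $\Gamma$ has a representative in $M$.
\item The group $\Gamma$ is an irreducible cocompact lattice in $\prod_{p\in S_0}\PGL_2(\bQ_p)$,
simply transitive on the vertices of $\PT_{S_0}$. It is presented by the generators
$\bigcup_{p\in S_0}P_p$, the relations $[x]\,[\bar x]=1$, and the square relations.
\item If $\theta=1+j+k$, then $\Gamma$ is torsion-free and no element $\ne1$ stabilises a cell.
The same holds for $\theta=i+j+k$ if all $p\in S_0$ are $\equiv1\bmod4$, or all are
$\equiv\pm1\bmod8$.
\item The index of $\Gamma$ in $\Lambda_S$ is $24$. In particular $\Gamma$ is $S$-arithmetic.
\end{enumerate}
\end{thm}

\begin{proof}
(1) holds because $M$ is closed under multiplication and conjugation. Assertion (2) is
Proposition~\ref{prop:normalform} together with Lemma~\ref{lem:lattice}.

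(3) Represent an element of $\Gamma$ by some $x\in M$ whose norm is a product of primes in
$S_0$. By Corollary~\ref{cor:elliptic}(1) and Lemma~\ref{lem:local}(3) it is enough to show
$\Trd(x)\neq0$. For $\theta=1+j+k$ the real part of $x$ is odd. For $\theta=i+j+k$, trace zero
would make $\Nrd(x)$ a sum of three odd squares, hence $\equiv3\bmod8$. Either hypothesis
excludes this.

(4) By (2) the index is the order of the stabiliser of $\star$ in $\Lambda_S$. By
Lemma~\ref{lem:local}(1), this stabiliser consists of the $[x]$ where $x\in R$ has coprime
coordinates and $\Nrd(x)$ is a power of $2$. A sum of four squares that are not all even is not
divisible by $8$. So $\Nrd(x)$ is $1$, $2$ or $4$, which gives $8+24+16$ quaternions and $24$
classes.
\end{proof}

\section{The doubling construction}\label{sec:double}

\subsection{Presentation of the double}
Let $\Gamma$ be generated by a frame $P_1,\dots,P_d$.

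\begin{defi}
The \textbf{double} $\cD(\Gamma)$ has a generator $\langle a,a'\rangle$ for each $i$ and all
$a,a'\in P_i$. Its relations are
\[
\langle a,a'\rangle\langle a^{-1},a'^{-1}\rangle=1\qquad\text{and}\qquad
\langle a,a'\rangle\langle b,b'\rangle=\langle b_1,b_1'\rangle\langle a_1,a_1'\rangle,
\]
the latter whenever $ab=b_1a_1$ and $a'b'=b_1'a_1'$ are square relations with $a,a'\in P_i$ and
$b,b'\in P_j$.
\end{defi}

Suppose that no element $\ne1$ stabilises a cell, and let $X=\Gamma\backslash\PT$. The doubled
complex of \cite[\S5]{RSV} has one vertex, and its edges and squares are the pairs of edges and of
squares of $X$ with matching directions. Its $2$-skeleton therefore exhibits $\cD(\Gamma)$ as its
fundamental group.

For words $w,w'$ of equal length in one set $P_i$, we write $\langle w,w'\rangle$ for the product
of the generators obtained by pairing their letters. From now on let $d\ge2$ and
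$\#P_1,\#P_2\ge2$. Fix $c,c'\in P_1$ with $c'\ne c^{-1}$, and put
\[
h_a=\langle aa^{-1},cc'\rangle=\langle a,c\rangle\langle a^{-1},c'\rangle\qquad(a\in P_1).
\]

\begin{lem}\label{lem:distinct}
The elements $h_a\in\cD(\Gamma)$ are pairwise distinct.
\end{lem}

\begin{proof}
Let $Y$ be the set of ordered pairs of vertices of $T_1$, and $o=(\star_1,\star_1)$. The group
$\Gamma\times\Gamma$ acts on $Y$ and on $C=\bigwedge^2\bZ[Y]$. Send $\langle a,a'\rangle$ to
\[
\big(o\wedge(a,a')o,\ (a,a')\big)\in C\rtimes(\Gamma\times\Gamma).
\]
The $C$-component of a word is then $\sum_k y_{k-1}\wedge y_k$, where $y_k$ is the image of $o$
under the first $k$ letters. Letters from $P_i\times P_i$ with $i\ne1$ contribute zero. For a
relation of the first kind the sum is $o\wedge y_1+y_1\wedge o=0$. For a relation of the second
kind both sides give $o\wedge y_2$, with the same endpoint $y_2$. So we have defined a
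homomorphism on $\cD(\Gamma)$.

The $C$-component of $h_a$ is $o\wedge z_a+z_a\wedge z$, with $z_a=(a\star_1,c\star_1)$ and
$z=(\star_1,cc'\star_1)$. The points $o$, $z$ and $z_a$, $a\in P_1$, are pairwise distinct, and
the lemma follows.
\end{proof}

\subsection{Failure of residual finiteness}
Let $u$ be a word in $P_2$ and $w$ a word in $P_1$. Move the letters of $u$ across $w$ by square
relations, beginning with the last one. This gives $uw=u(w)\cdot u|_w$, where $u(w)$ is a word in
$P_1$ as long as $w$, and $u|_w$ is a word in $P_2$ as long as $u$. Three rules hold.
\begin{enumerate}
\item[(R1)] The path of $u(w)$ is the image under $u$ of the path of $w$. This follows letter by
letter, as $P_2$ fixes $\star_1$.
\item[(R2)] For $a\in P_1$ we have $u(aa^{-1})=u(a)u(a)^{-1}$ and $u|_{aa^{-1}}=u$. Indeed,
$ba=a_1b_1$ implies $b_1a^{-1}=a_1^{-1}b$.
\item[(R3)] If $u',w'$ are words of the same kinds and lengths as $u,w$, then
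$\langle u,u'\rangle\langle w,w'\rangle=\langle u(w),u'(w')\rangle\langle u|_w,u'|_{w'}\rangle$.
The moves are simply made in both components at once.
\end{enumerate}

\begin{thm}\label{thm:double}
If $\Gamma$ acts faithfully on $T_1$, then $\cD(\Gamma)$ is not residually finite. This applies to
all lattices of Theorems~\ref{thm:function} and~\ref{thm:rational} with $\#S_0\geq2$.
\end{thm}

\begin{proof}
Let $f$ be a homomorphism from $\cD(\Gamma)$ to a finite group. By Lemma~\ref{lem:distinct} it is
enough to show that $f$ is not injective on the finite set $\{h_a\ ;\ a\in P_1\}$.

Take $b,b'\in P_2$ with $b'\ne b^{-1}$, and consider the words $u=(bb')^m$ and $u'=(bb^{-1})^m$.
Choose $m\ge1$ so that $f(\langle u,u'\rangle)=1$ and $u$ fixes all neighbours of $\star_1$. In
$\Gamma$ we have $u'=1$, while $u\ne1$ because $u$ is reduced. So $u$ moves a vertex of $T_1$. Take
a moved vertex closest to $\star_1$, and let $w\star_1$ be its predecessor on the geodesic from
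$\star_1$, with $w$ reduced. Then $w$ is non-empty and $u$ fixes its path pointwise. Thus $u$ fixes
one neighbour of $w\star_1$ and moves another.

Put $v=u|_w$ and $v'=u'|_w$. By (R1) and (R3),
\[
\langle u,u'\rangle\langle w,w\rangle=\langle w,w\rangle\langle v,v'\rangle .
\]
Hence $g=\langle v,v'\rangle$ lies in the kernel of $f$, and in $\Gamma$ we have $v=w^{-1}uw$ and
$v'=1$. In particular, there are $a_0,a_1\in P_1$ with $v(a_0)=a_0$ and $v(a_1)\ne a_1$. For all
$a\in P_1$ the three rules give
\[
g\,h_a=h_{v(a)}\,g',\qquad g'=\big\langle v,\ v'|_{cc'}\big\rangle ,
\]
and $g'$ does not depend on $a$. The case $a=a_0$ shows that $f(g')=1$. The case $a=a_1$ then shows
that $f(h_{a_1})=f(h_{v(a_1)})$.

Finally, $D^\times/K^\times$ acts faithfully on each of its Bruhat--Tits trees, which gives the last
assertion.
\end{proof}

\begin{rmk}
The use of a non-discrete action on one tree to obstruct residual finiteness goes back to Wise
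\cite{wise} and to Burger and Mozes \cite[\S2]{BM}. For a treatment by automata, in the spirit of
(R1)--(R3), see \cite{BK}.
\end{rmk}

\begin{thebibliography}{HLMRZ25}

\bibitem[BK17]{BK} I.~Bondarenko, B.~Kivva, \emph{Automaton groups and complete square complexes},
arXiv:1707.00215.

\bibitem[BM00]{BM} M.~Burger, S.~Mozes, \emph{Lattices in product of trees}, Publ. Math. IH\'ES
\textbf{92} (2000), 151--194.

\bibitem[Cap17]{caprace} P.-E.~Caprace, \emph{Finite and infinite quotients of discrete and indiscrete
groups}, arXiv:1709.05949.

\bibitem[Cas59]{cassels} J.~W.~S.~Cassels, \emph{An introduction to the geometry of numbers},
Springer, 1959.

\bibitem[GJ26]{GJ} W.~Gay, F.~Granha Jeronimo, \emph{Constant-query PCPs of length $O(n\log n)$ for
Circuit-SAT via code-to-PCP holography}, arXiv:2611.37771.

\bibitem[HLMRZ25]{HLMRZ} J.-T.~Hsieh, A.~Lubotzky, S.~Mohanty, A.~Reiner, R.~Y.~Zhang,
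\emph{Explicit lossless vertex expanders}, arXiv:2504.15087.

\bibitem[JXY26]{JXY} W.~Ji, Z.~Xie, J.~Yang, \emph{A finitely presented simple group of cohomological
dimension three}, arXiv:2612.22552.

\bibitem[KR02]{KR} J.~S.~Kimberley, G.~Robertson, \emph{Groups acting on products of trees, tiling
systems and analytic K-theory}, New York J. Math. \textbf{8} (2002), 111--131.

\bibitem[LPS88]{LPS} A.~Lubotzky, R.~Phillips, P.~Sarnak, \emph{Ramanujan graphs}, Combinatorica
\textbf{8} (1988), 261--277.

\bibitem[MY26]{MY} J.~Mendel, J.~Yu, \emph{$S$-arithmetic groups acting simply transitively on products
of Bruhat--Tits trees}, arXiv:2305.04448, version of June 2026.

\bibitem[Mor94]{morgenstern} M.~Morgenstern, \emph{Existence and explicit constructions of $q+1$ regular
Ramanujan graphs for every prime power $q$}, J. Combin. Theory Ser. B \textbf{62} (1994), 44--62.

\bibitem[Moz95]{mozes} S.~Mozes, \emph{Actions of Cartan subgroups}, Israel J. Math. \textbf{90} (1995),
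253--294.

\bibitem[Rat04]{rattaggi} D.~Rattaggi, \emph{Computations in groups acting on a product of trees: normal
subgroup structures and quaternion lattices}, Ph.D. thesis, ETH Z\"urich, 2004.

\bibitem[RSV19]{RSV} N.~Rungtanapirom, J.~Stix, A.~Vdovina, \emph{Infinite series of quaternionic
$1$-vertex cube complexes, the doubling construction, and explicit cubical Ramanujan complexes},
Internat. J. Algebra Comput. \textbf{29} (2019); arXiv:1808.03290.

\bibitem[Ser80]{serre} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[SV17]{SV} J.~Stix, A.~Vdovina, \emph{Simply transitive quaternionic lattices of rank $2$ over
$\bF_q(t)$ and a non-classical fake quadric}, Math. Proc. Cambridge Philos. Soc. \textbf{163} (2017);
arXiv:1304.5549.

\bibitem[Wis96]{wise} D.~T.~Wise, \emph{Non-positively curved squared complexes, aperiodic tilings, and
non-residually finite groups}, Ph.D. thesis, Princeton University, 1996.

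\end{thebibliography}

\end{document}
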